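# A sharp area bound for optimal transport onto polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the singular set of the quadratic optimal transport map onto a nonconvex polyhedron $V\subset\mathbf R^n$, for measurable densities bounded above and below. When the source $U$ is convex, the $(n-1)$-dimensional measure of this set is at most $C_V\,\kappa^{1/4}\operatorname{diam}(U)^{n-1}$, where $\kappa$ is the product of the ratios $\sup/\inf$ of the two densities. The estimate holds up to the boundary and extends to polyhedral and real-analytic sources. For $n\ge3$ the exponent $1/4$ is optimal, even when $U$ is a box. This settles a question of McCann and Rakshit: their density-free planar bound fails in higher dimension, and for these sources the loss is exactly $\kappa^{1/4}$.

## 1. Introduction

Monge asked for the cheapest way to rearrange one distribution of mass into another. For the quadratic cost, and for densities $f$ and $g$ on bounded open sets $U,V\subset\mathbf R^n$, the answer was given by Brenier [Bre91]: the optimal map is the gradient of a convex function $u$. Suppose that both densities are bounded above and below. Caffarelli [Caf92] proved that $\nabla u$ is continuous when $V$ is convex, and observed that it may tear the source apart when $V$ is not. One then wants to know how large the tear is.

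The singular set is relatively closed and Lebesgue negligible [Fig10, FK10, DF15]. For smooth domains and densities, its Hausdorff dimension is at most $n-1$ [CLLLW26]. Between convex pieces of the target which are separated by a hyperplane, the interface is a Lipschitz hypersurface, and more is known about its regularity [KM19, CL22]. For polygonal targets in the plane, it consists of curves and finitely many points [CLL23]. A local regularity theorem of Chen, Li, Li, Liu and Wu for polyhedral targets is quoted in [MR26, Section 6]. Such local descriptions do not bound the total area of the singular set, which may accumulate at $\partial U$.

McCann and Rakshit [MR26, Theorem 1.7] obtained a global bound in the plane. If $V$ is a polygon, the closure of the discontinuity set has length at most $C_V\operatorname{diam}(U)$ in $U$, whatever the bounds on the densities. They ask [MR26, Section 6] whether the bound $C_V\operatorname{diam}(U)^{n-1}$ holds for polyhedral targets when $n\ge 3$.

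Our purpose is to answer this question and to find the right estimate. Put
$$\kappa=\frac{\sup f}{\inf f}\cdot\frac{\sup g}{\inf g}.$$
We prove (Corollary 5.1) that the singular set $\mathcal S$ satisfies
$$\mathcal H^{n-1}(\mathcal S)\le C_V\,m\,\kappa^{1/4}\operatorname{diam}(U)^{n-1}.$$
Here $m$ measures the complexity of the plane sections of $U$. It equals $1$ for every convex source, and it is finite for polyhedra and for domains with real-analytic boundary. The target may be any bounded polyhedron, or more generally a convex body with polyhedral notches and holes. We then show (Theorem 5.2) that the growth $\kappa^{1/4}$ is attained in every dimension $n\ge3$, for a fixed box and a fixed prism. No constant depending on $V$ alone can therefore work.

The difficulty comes from the re-entrant edges of $V$. Each of them may create a crease in the graph of $u$. As in the plane, this crease has bounded slope in the directions transverse to the edge. It can however oscillate along the edge, and the jump of $\nabla u$ may be too small for the total variation of $\nabla u$ to detect this. We freeze all but two coordinates, so that the crease becomes a curve of minimizers, and we approximate this curve by differences of convex functions of slope $O(1/\eta)$. For well chosen planes, the error is governed by the mass sent near the edge, at distance of order $\eta$. This mass is $O(\eta^2)$, and an interpolation inequality makes the successive corrections summable.

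Section 2 collects the known results that we use. Section 3 treats the two-dimensional problem, and Section 4 deduces a bound on the area of a crease. In Section 5 we show that finitely many creases account for the singular set, and we construct the example.

## 2. Preliminaries

Throughout, $n\ge2$, $(e_i)$ is the canonical basis, $|A|$ is Lebesgue measure and $\mathcal H=\mathcal H^{n-1}$. Unless otherwise stated, $C$ depends only on $n$.

Let $u:\mathbf R^n\to\mathbf R$ be convex. Its subdifferential $\partial u(x)$ is compact, convex and upper semicontinuous in $x$. Each extreme point of $\partial u(x)$ is a limit of gradients $\nabla u(x_j)$ with $x_j\to x$, and the $x_j$ may be taken outside any given Lebesgue null set. We denote by $\Sigma_u$ the set where $u$ is not differentiable.

**Theorem 2.1** (see [AAC92]). *Up to an $\mathcal H$-null set, $\Sigma_u$ is covered by countably many $C^1$ hypersurfaces. For $\mathcal H$-a.e. $x\in\Sigma_u$, the set $\partial u(x)$ is a segment parallel to the unit normal $\nu(x)$ of $\Sigma_u$.*

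If $e\cdot e_1=1$ and $\pi(x)=x-x_1e$, the area formula gives, for Borel $F\ge0$,
$$\int_{\Sigma_u}F\,|\nu\cdot e|\,d\mathcal H=\int_{\{x_1=0\}}\ \sum_{x\in\Sigma_u\cap\pi^{-1}(x')}F(x)\,dx'. \tag{1}$$
The same holds for the other coordinates.

**Lemma 2.1.** *If $u$ is $L$-Lipschitz and $\Omega$ has diameter $D$, then*
$$\mathcal H\{x\in\Omega:\operatorname{diam}\partial u(x)>\delta\}\le 2nLD^{n-1}/\delta .$$

*Proof.* Let $j=\operatorname{diam}\partial u$. On a line parallel to $e_i$, the jumps of $\partial_iu$ add up to at most $2L$. At $\mathcal H$-a.e. point of $\Sigma_u$ the jump is $j|\nu_i|$. By (1), $\int_{\Sigma_u\cap\overline\Omega}j\nu_i^2\,d\mathcal H\le2LD^{n-1}$. Sum over $i$. ∎

**Hypothesis 1.** The sets $U,V\subset\mathbf R^n$ are bounded and open. They carry probability densities $f$ and $g$ which are bounded away from $0$ and $\infty$. The convex function $u:\mathbf R^n\to\mathbf R$ is such that $\nabla u$ pushes $f\,dx$ to $g\,dy$.

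We assume this for the rest of the section. Replacing $u$ by the supremum of its supporting affine functions at points of $U$ does not change it in $U$. We may thus suppose that $u$ is Lipschitz with constant $\sup_{y\in V}|y|$. Put $R=\sup g/\inf f$. For every Borel set $B$,
$$|\{x\in U:\nabla u(x)\in B\}|\le R\,|B\cap V|. \tag{2}$$
In particular $\det D^2u\ge1/R$ in $U$ in the sense of Alexandrov. The next consequence is classical; compare [Moo15, Lemma 2.2].

**Lemma 2.2.** *If $K\subset U$ is convex, $\ell$ is affine and $0\le u-\ell\le h$ on $K$, then $|K|\le CR^{1/2}h^{n/2}$.*

*Proof.* We may assume $|K|>0$. John's lemma gives an open ellipsoid $x_0+E\subset K$ with $E=-E$ and $|K|\le n^n|E|$. On $x_0+\frac12E$, the gradient of $u-\ell$ lies in $2hE^\circ$, where $E^\circ$ is the polar of $E$. By (2), $2^{-n}|E|\le R(2h)^n|E^\circ|$. The product $|E||E^\circ|$ depends only on $n$. ∎

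**Theorem 2.2** (see [FK10, Proposition 3.4]). *If $x\in U$ and $\partial u(x)$ meets $V$, then $u$ is differentiable at $x$.*

We define the *singular set* by
$$\mathcal S=\{x\in U:\partial u(x)\cap V=\emptyset\}.$$
By Theorem 2.2 and upper semicontinuity, $\mathcal S$ is closed in $U$ and contains $\Sigma_u\cap U$. It therefore contains the set $\overline{\Sigma_u}\cap U$ studied in [MR26].

**Theorem 2.3** (see [Moo15, Theorem 1.1]). *Let $v$ be convex in a ball, with $\det D^2v\ge c>0$ in the sense of Alexandrov. Then at $\mathcal H$-a.e. point $x$ of the ball, some supporting affine function touches $v$ only at $x$.*

Finally we describe the sources.

**Definition 1.** A *band* is a bounded plane set $\{(\lambda,\xi):\xi\in I,\ \alpha(\xi)<\lambda<\beta(\xi)\}$, where $I$ is an open interval, $\alpha<\beta$ are continuous, and $\beta$ is convex or concave. A bounded open set $\Omega\subset\mathbf R^n$ has *complexity at most $m$* if its preimage under every injective affine map $\mathbf R^2\to\mathbf R^n$ is, outside finitely many lines $\{\xi=\text{const}\}$, a union of at most $m$ bands contained in that preimage.

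Complexity is affine invariant and subadditive under unions, and convex sets have complexity $1$. Bounded open subanalytic sets have finite complexity. Indeed, their plane sections form a definable family in the o-minimal structure $\mathbf R_{\rm an}$. The $C^2$ cell decomposition theorem [DM96], refined according to the sign of $\beta''$, bounds the number of bands uniformly. This covers bounded polyhedra and bounded domains with real-analytic boundary.

## 3. Curves of minimizers

We need an inequality of Landau–Kolmogorov type for a function which is only known to be small on a measurable set. The proof uses a truncated test function, as is customary for equations with measure data [BG89].

**Lemma 3.1.** *Let $v$ be the difference of two convex $M$-Lipschitz functions on a bounded interval $I$. Let $K\subset I$ be measurable, with $|v|\le D$ on $K$. For every $\sigma>0$,*
$$\Big(\int_K|v'|\Big)^2\le 8M\log\Big(1+\frac D\sigma\Big)\int_K(\sigma+|v|).$$

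*Proof.* Put $\Phi(y)=\operatorname{sgn}(y)\log(1+\min(|y|,D)/\sigma)$. The function $v'$ is bounded by $2M$ and has total variation at most $4M$. Integrating by parts,
$$\int_K\frac{v'^2}{\sigma+|v|}\le\int_I(\Phi\circ v)'\,v'\le 8M\|\Phi\|_\infty .$$
Conclude by the Cauchy–Schwarz inequality. ∎

Consider a band as in Definition 1, contained in a square of side $D$ parallel to the axes. Let $\varphi(\lambda,\xi)$ be convex on $\mathbf R^2$ and $L$-Lipschitz in $\xi$. Let $K\subset I$ be a nonempty Borel set. Assume that for each $\xi\in K$ there is a point $(\psi(\xi),\xi)$ of the band at which $\varphi(\cdot,\xi)$ attains its minimum over $\mathbf R$ and has a positive right derivative. For $\eta>0$ and $\xi\in K$, define
$$\tau_\eta(\xi)=\max\big\{t\in[0,\beta(\xi)-\psi(\xi)]:\ \varphi(\psi(\xi)+t,\xi)\le\varphi(\psi(\xi),\xi)+\eta t\big\}.$$
This quantity is nondecreasing in $\eta$, and for each $\xi$ it vanishes when $\eta$ is small.

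**Theorem 3.1.** *The function $\psi$ is approximately differentiable a.e. in $K$. For any $\eta_0>0$, with $\eta_k=2^{-k}\eta_0$,*
$$\int_K|\psi'|\le CD\Big(1+\sqrt{L/\eta_0}\Big)+C\sum_{k\ge0}\Big(\frac{(k+1)L}{\eta_k}\int_K\tau_{\eta_k}\Big)^{1/2}.$$

*Proof.* For $\xi\in I$ set
$$\mu_0(\xi)=\inf_{\lambda\in\mathbf R}\varphi(\lambda,\xi),\qquad \mu_\eta(\xi)=\inf_{\lambda\in\mathbf R}\big[\varphi(\lambda,\xi)-\eta\lambda+2\eta(\lambda-\beta(\xi))_+\big],$$
and $\Psi_\eta=(\mu_0-\mu_\eta)/\eta$. The function $\mu_0$ is finite, convex and $L$-Lipschitz, and $\mu_\eta\ge\mu_0-\eta\beta$.

Let $I_\eta$ be the interval on which the right derivative of $\beta$ satisfies $|\beta'|\le L/\eta$. If $\beta$ is concave, the bracket is jointly convex, so $\mu_\eta$ is convex. If $\beta$ is convex, then $\mu_\eta+2\eta\beta$ is convex, because $(\lambda-\beta)_++\beta=\max(\lambda,\beta)$. In both cases, on $I_\eta$, the function $\Psi_\eta$ is a difference of two convex $(3L/\eta)$-Lipschitz functions.

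Fix $\xi\in K$ and omit it from the notation. The number $\eta(\psi-\Psi_\eta)$ is the infimum of
$$\lambda\longmapsto\varphi(\lambda)-\varphi(\psi)-\eta(\lambda-\psi)+2\eta(\lambda-\beta)_+ .$$
This function vanishes at $\psi$, is nonnegative for $\lambda\le\psi$, and increases for $\lambda\ge\beta$. On $[\psi,\beta]$ it is at least $-\eta(\lambda-\psi)$, and it is positive there when $\lambda-\psi>\tau_\eta$. Hence
$$0\le\Psi_\eta-\psi\le\tau_\eta\quad\text{on }K. \tag{3}$$

Write $\Psi_k$ and $I_k$ for $\Psi_{\eta_k}$ and $I_{\eta_k}$. The intervals $I_k$ increase to $I$. The sets $\{\tau_{\eta_k}=0\}$, on which $\Psi_k=\psi$, increase to $K$. So at a.e. $\xi\in K$ the approximate derivative $\psi'$ exists and equals $\Psi_k'$ for all large $k$. Let $k(\xi)$ be the first index with $\xi\in I_k$, and put $v_k=\Psi_{k+1}-\Psi_k$. Then, a.e. in $K$,
$$|\psi'(\xi)|\le|\Psi'_{k(\xi)}(\xi)|+\sum_{k\ge0}\mathbf 1_{I_k}(\xi)\,|v_k'(\xi)|. \tag{4}$$

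If $k(\xi)\ge1$, then $|\beta'(\xi)|>L/(2\eta_{k(\xi)})$, so the first term is at most $12|\beta'(\xi)|$. Moreover $\int_I|\beta'|\le2D$. On $K\cap I_0$, (3) shows that $\Psi_0$ takes values in an interval of length $D$. Subtracting a constant and using Lemma 3.1 with $\sigma=D$, we get
$$\int_{K\cap I_0}|\Psi_0'|\le CD\sqrt{L/\eta_0}.$$

Finally, (3) gives $|v_k|\le\tau_{\eta_k}\le D$ on $K$. Lemma 3.1 on $I_k$, with $M=9L/\eta_k$ and $\sigma=4^{-k}D$, yields
$$\Big(\int_{K\cap I_k}|v_k'|\Big)^2\le C\,\frac{(k+1)L}{\eta_k}\Big(4^{-k}D^2+\int_K\tau_{\eta_k}\Big).$$
Integrate (4) and use $\sum_k\sqrt{(k+1)2^{-k}}<\infty$. ∎

## 4. Creases

In this section $u$ is any convex $L$-Lipschitz function on $\mathbf R^n$, and $\Omega$ is a bounded open set of diameter $D$. We assume that, for some $A>0$,
$$|\{x\in\Omega:\ |\partial_1u|\le\eta,\ |\partial_2u|\le\eta\}|\le A\eta^2\qquad\text{for all }\eta>0. \tag{5}$$

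**Definition 2.** The *crease* $\Gamma$ is the set of $x\in\Omega$ for which there are $a,b\in\partial u(x)$ with
$$a_1>0>b_1,\qquad|a_2|\le a_1,\qquad|b_2|\le-b_1 .$$

The crease is a $\sigma$-compact subset of $\Sigma_u$. By Theorem 2.1 we may take $\nu=(a-b)/|a-b|$, so that $\nu_1>0$ and $|\nu_2|\le\nu_1$. Let $\omega$ be the measure $\nu_1\mathcal H$ on $\Gamma$.

For $\theta\in J=[-\frac12,\frac12]$, put $d_\theta=e_1+\theta e_2$ and $\pi_\theta(x)=x-x_1d_\theta$. We have $a\cdot d_\theta>0>b\cdot d_\theta$. Each $x\in\Gamma$ is therefore the unique minimizer of $u$ on the line $x+\mathbf Rd_\theta$, and the right derivative there is positive. In particular $\pi_\theta$ is injective on $\Gamma$. Using (1) with $e=e_1$ for the second inequality, we obtain
$$\tfrac12\nu_1\le\nu\cdot d_\theta\le\tfrac32\nu_1,\qquad\omega(\Gamma)\le D^{n-1}. \tag{6}$$
This controls $\nu_1$ and $\nu_2$, and is the familiar graph property of interfaces (compare [KM19, CLL23]). The other components of $\nu$ require Section 3.

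For $x\in\Gamma$ define
$$\tau^\theta_\eta(x)=\sup\{t\ge0:\ [x,x+td_\theta]\subset\Omega,\ \ u(x+td_\theta)\le u(x)+\eta t\}.$$
Slow growth of $u$ in a single direction constrains one derivative only, whereas (5) involves two. We gain the second derivative by discarding a few directions at each point.

**Lemma 4.1.** *Let $\eta>0$ and $0<\varepsilon<1$. There is a Borel function $T\ge 0$ on $\Gamma$ such that*
$$|\{\theta\in J:\tau^\theta_\eta(x)>T(x)\}|\le\varepsilon\quad\text{for all }x\in\Gamma,\qquad\int_\Gamma T\,d\omega\le128A\eta^2\varepsilon^{-3}.$$

*Proof.* Let $T(x)$ be the smallest nonnegative number with the first property. Fix $x$ and $0<t<T(x)$. The set $\Theta=\{\theta\in J:\tau_\eta^\theta(x)>t\}$ has measure greater than $\varepsilon$. Let $\theta_-$ and $\theta_+$ be its infimum and supremum. By convexity,
$$0\le u(x+sd_\theta)-u(x)\le\eta s\qquad(0\le s\le t,\ \ \theta_-\le\theta\le\theta_+).$$
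The set $\Theta'=\Theta\cap[\theta_-+\varepsilon/4,\theta_+-\varepsilon/4]$ has measure at least $\varepsilon/2$.

Let $\theta\in\Theta'$, $0<s<t/2$ and $y\in\partial u(x+sd_\theta)$. Testing the subgradient inequality at $x$ and at $x+2sd_\theta$ gives $0\le y\cdot d_\theta\le2\eta$. Testing it at $x+sd_{\theta\pm\varepsilon/4}$ gives $|y_2|\le4\eta/\varepsilon$. Hence $|y_1|\le4\eta/\varepsilon$ too. Thus $x+sd_\theta$ belongs to
$$E=\{z\in\Omega:\ |y_1|,|y_2|\le4\eta/\varepsilon\ \text{ for all }y\in\partial u(z)\}.$$
Letting $t$ increase to $T(x)$, we find
$$\frac\varepsilon4\,T(x)\le\int_J\int_{\mathbf R}\mathbf 1_E(x+sd_\theta)\,ds\,d\theta .$$
For each $\theta$, formulas (1) and (6) and the injectivity of $\pi_\theta$ give
$$\int_\Gamma\int_{\mathbf R}\mathbf 1_E(x+sd_\theta)\,ds\,d\omega\le2\int_{\{x_1=0\}}\int_{\mathbf R}\mathbf 1_E(x'+sd_\theta)\,ds\,dx'=2|E|.$$
By (5), $|E|\le16A\eta^2\varepsilon^{-2}$, and the lemma follows. ∎

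**Theorem 4.1.** *If (5) holds and $\Omega$ has complexity at most $m$, then*
$$\mathcal H(\Gamma)\le Cm\big(D^{n-1}+(AL^2)^{1/4}D^{3n/4-1}\big).$$

*Proof.* We have $\mathcal H(\Gamma)\le\sum_i\int_\Gamma|\nu_i|\,d\mathcal H$. By (6), the terms $i=1,2$ are at most $D^{n-1}$. Fix $i\ge3$.

Let $\eta_k=2^{-k}\eta_0$ and $\varepsilon_k=2^{-k/4}/16$, so that $\sum_k\varepsilon_k<1/2$. Let $T_k$ be given by Lemma 4.1 for $(\eta_k,\varepsilon_k)$, and put
$$\Gamma^\theta=\{x\in\Gamma:\ \tau^\theta_{\eta_k}(x)\le T_k(x)\ \text{ for all }k\ge0\}.$$
Each $x\in\Gamma$ lies in $\Gamma^\theta$ for a set of $\theta$ of measure at least $1/2$. Therefore
$$\int_\Gamma|\nu_i|\,d\mathcal H\le2\int_J\int_{\Gamma^\theta}|\nu_i|\,d\mathcal H\,d\theta. \tag{7}$$

Fix $\theta$, and write $\Gamma^\theta=\{x'+\psi(x')d_\theta:x'\in G\}$ with $G=\pi_\theta(\Gamma^\theta)$. By Theorem 2.1 and (6), up to a null set, $G$ is a countable union of sets on each of which $\psi$ agrees with a $C^1$ function. The tangent vector $e_i+\partial_i\psi\,d_\theta$ is orthogonal to $\nu$. Hence (1) gives
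$$\int_{\Gamma^\theta}|\nu_i|\,d\mathcal H=\int_G|\partial_i\psi|\,dx'.$$
Regard $\tau^\theta_{\eta_k}$ as a function on $G$. By (1), (6) and Lemma 4.1,
$$\int_G\tau^\theta_{\eta_k}\,dx'\le\frac32\int_\Gamma T_k\,d\omega\le CA\,\eta_k^2\,2^{3k/4}.$$

Now write $x'=x''+\xi e_i$ and freeze $x''$, which ranges over a set of $(n-2)$-dimensional measure at most $CD^{n-2}$. Put $\varphi(\lambda,\xi)=u(x''+\lambda d_\theta+\xi e_i)$. In these coordinates the section of $\Omega$ lies in a square of side $D$. Apart from finitely many values of $\xi$, it is a union of at most $m$ bands. Theorem 3.1 applies to the part of $\Gamma^\theta$ in each band, and the function $\tau_\eta$ of that theorem is at most $\tau_\eta^\theta$.

Sum over the bands and integrate in $x''$. By the Cauchy–Schwarz inequality,
$$\int_G|\partial_i\psi|\le CmD^{n-1}\Big(1+\sqrt{L/\eta_0}\Big)+CmD^{(n-2)/2}\sqrt{LA\eta_0}\ \sum_{k\ge0}\sqrt{k+1}\;2^{-k/8}.$$
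The series converges. Choose $\eta_0=(D^n/A)^{1/2}$ and insert the result in (7). ∎

## 5. Polyhedral targets

We return to Hypothesis 1. By a *polyhedron* we mean an open set which is the interior of its closure and whose boundary lies in finitely many hyperplanes. It need not be convex, connected or bounded.

**Hypothesis 2.** Each point of $\partial V$ has an open neighbourhood $N$ such that $V\cap N=O\cap P\cap N$, where $O$ is open and convex and $P$ is a polyhedron.

We first discard two negligible sets. These two lemmas use only Hypothesis 1.

**Lemma 5.1.** *The following points $x\in U$ form an $\mathcal H$-null set: those for which there are an open set $N\supset\partial u(x)$, a unit vector $e$ and $c\in\mathbf R$ with*
$$V\cap N\subset\{y\cdot e\le c\},\qquad\partial u(x)\subset\{y\cdot e=c\}.$$

*Proof.* By upper semicontinuity, $\nabla u\in V\cap N$ a.e. near such a point $x$. Hence $u(x+se)\le u(x)+cs$ for small $s>0$. Every supporting affine function at $x$ has slope $c$ in the direction $e$, so it touches $u$ along a segment. Apply Theorem 2.3 in countably many balls covering $U$. ∎

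The next proof combines the net used to approximate convex bodies by polytopes [BI75] with the choice of an extreme supporting plane, as in [Moo15].

**Lemma 5.2.** *Let $Z$ be an affine subspace of dimension $n-2$. Let $X$ be the set of $x\in U$ such that $\partial u(x)$ is a segment, possibly a single point, with an endpoint $y(x)\in Z$. Then $\mathcal H(X)=0$.*

*Proof.* Rotate so that the first two coordinates are constant on $Z$, and write $\bar x$ for the last $n-2$ coordinates of $x$.

For $x\in X$, the directional derivative $u'(x;e)$ equals $y(x)\cdot e$ for all $e$ in a half-space bounded by a hyperplane through $0$. There are finitely many balls of radius $1/4$ in the unit ball such that each half-space of this kind contains one of them. Splitting $X$ into countably many parts, we may assume that the same ball $B$ serves for all $x\in X$, and that $X$ lies in a ball compactly contained in $U$. The constants below do not depend on $\varepsilon$, $j$ or $r$.

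Fix $0<\varepsilon<1$. The set $X$ is the increasing union of the sets $X_j$ of those $x\in X$ for which
$$u(x+re)\le u(x)+r\,y(x)\cdot e+\varepsilon r\qquad(e\in B,\ 0<r\le1/j).$$
Take $r\le\min(\varepsilon,1/j)$ small and put $h=\varepsilon r$. Divide $X_j$ into at most $Ch^{-(n-2)/2}$ classes, according to the cube of side $\sqrt h$ which contains $\bar x+\bar y(x)$.

Let $x,x_0$ belong to one class, with slopes $y,y_0$, and let $\ell$ be the supporting affine function at $x_0$ with slope $y_0$. Then
$$0\le u(x)-\ell(x)\le(y-y_0)\cdot(x-x_0)=(\bar y-\bar y_0)\cdot(\bar x-\bar x_0).$$
Since $|(\bar x-\bar x_0)+(\bar y-\bar y_0)|^2\le Ch$, it follows that $u(x)-\ell(x)\le Ch$ and $|y-y_0|\le C\sqrt h\le C\varepsilon$. Consequently $0\le u-\ell\le Ch$ on $x+rB$. The same holds on the convex hull of these balls as $x$ runs over the class. By Lemma 2.2, this hull has volume at most $Ch^{n/2}$.

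Summing over the classes gives $|X_j+rB|\le C\varepsilon r$. An $r$-separated subset of $X_j$ thus has at most $C\varepsilon r^{1-n}$ points. Letting $r\to0$, we get $\mathcal H(X_j)\le C\varepsilon$. Now let $j\to\infty$, and then $\varepsilon\to0$. ∎

We can now prove the main estimate.

**Theorem 5.1.** *Assume Hypotheses 1 and 2. Then $\mathcal H(\mathcal S\setminus\Sigma_u)=0$. For every open set $\Omega\subset U$ of diameter $D$ and complexity at most $m$,*
$$\mathcal H(\mathcal S\cap\Omega)\le C_V\,m\,\big(D^{n-1}+R^{1/4}D^{3n/4-1}\big),\qquad R=\frac{\sup g}{\inf f},$$
*where $C_V$ depends only on $V$.*

*Proof.* Cover $\partial V$ by finitely many neighbourhoods as in Hypothesis 2. Let $\mathcal P$ be a finite family of hyperplanes covering the boundaries of the corresponding polyhedra. Choose $\delta>0$ smaller than the distance between any two distinct parallel members of $\mathcal P$. Require also that each set of diameter at most $\delta$ which meets $\partial V$ lie in one of the neighbourhoods. These choices depend only on $V$.

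By Theorem 2.1 and Lemma 5.2, for $\mathcal H$-a.e. $x\in\mathcal S$ we have $\partial u(x)=[a,b]$, where possibly $a=b$, and neither endpoint lies on two members of $\mathcal P$. The endpoints are limits of gradients, so they belong to $\overline V$. As $x\in\mathcal S$, they belong to $\partial V$.

Lemma 2.1 gives the required bound for the points with $|a-b|>\delta$. We may therefore suppose that $[a,b]\subset N$, where $V\cap N=O\cap P\cap N$. Then $[a,b]\subset\overline O$ and $a,b\in\overline P$.

If $[a,b]$ misses $O$, it lies in a supporting hyperplane of $O$, and $x$ belongs to the null set of Lemma 5.1. Otherwise the relative interior of $[a,b]$ lies in $O$. It misses $V$, hence it misses the open set $P$, and so does its closure. Thus $a,b\in\partial P$. Let $\Pi_a$ and $\Pi_b$ be the unique members of $\mathcal P$ through $a$ and $b$. There are three cases.

*(i) $\Pi_a=\Pi_b$, and $[a,b]$ meets no other member of $\mathcal P$.* Take a convex open neighbourhood $N'\subset N$ of $[a,b]$ which meets no other member. Each of the two components of $N'\setminus\Pi_a$ is either contained in $P$ or disjoint from it. They cannot both be contained in $P$, since $a$ would then lie in the interior of $\overline P$, which is $P$. So $V\cap N'$ lies on one side of $\Pi_a$, and $x$ belongs to the null set of Lemma 5.1.

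This case includes $a=b$, which proves the first assertion.

*(ii) $\Pi_a=\Pi_b$, and $[a,b]$ meets another member $\Pi$.* Then $a$ and $b$ are strictly on opposite sides of $\Pi$. Let $p_1$ be the signed distance to $\Pi$ which is positive at $a$, and let $p_2$ be a signed distance to $\Pi_a$.

*(iii) $\Pi_a\ne\Pi_b$.* By the choice of $\delta$, these hyperplanes are not parallel. Let $\ell_a,\ell_b$ be the signed distances to them such that $\ell_a(b)>0$ and $\ell_b(a)>0$. Put $p_1=\ell_b-\ell_a$ and $p_2=\ell_b+\ell_a$.

In cases (ii) and (iii), $(p_1,p_2)$ is an affine map onto $\mathbf R^2$, taken from a finite list which depends only on $V$. It satisfies
$$p_1(a)>0>p_1(b),\qquad|p_2(a)|\le p_1(a),\qquad|p_2(b)|\le-p_1(b).$$
Complete it to an invertible affine map $y\mapsto By+c$, and set
$$\tilde u(z)=u(B^{T}z)+c\cdot z,\qquad\tilde\Omega=B^{-T}\Omega .$$
Then $\partial\tilde u(z)=B\,\partial u(B^Tz)+c$, so $B^{-T}x$ lies on the crease of $\tilde u$ in $\tilde\Omega$. Since
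$$|\{y\in V:|p_1(y)|\le\eta,\ |p_2(y)|\le\eta\}|\le C_V\eta^2,$$
inequality (2) shows that $\tilde u$ satisfies (5) with $A=C_VR$. Moreover $\tilde u$ is $C_V$-Lipschitz, and $\tilde\Omega$ has diameter at most $C_VD$ and complexity at most $m$. Apply Theorem 4.1 and sum over the finite list. ∎

**Corollary 5.1.** *Assume Hypotheses 1 and 2. If $U$ has complexity at most $m$, then*
$$\mathcal H^{n-1}\big(\overline{\Sigma_u}\cap U\big)\le\mathcal H^{n-1}(\mathcal S)\le C_V\,m\,\kappa^{1/4}\operatorname{diam}(U)^{n-1}.$$
*In particular this holds with $m=1$ for every convex source.*

*Proof.* Let $D=\operatorname{diam}U$. We have $\inf g\le1/|V|$ and $\sup f\ge D^{-n}$. Hence $R=\kappa\inf g/\sup f\le\kappa D^n/|V|$. Take $\Omega=U$ in Theorem 5.1 and use $\kappa\ge1$. ∎

**Remark 5.1.** For $n=2$, inequality (6) alone bounds the length of a crease. The proof then gives $C_V\operatorname{diam}(U)$ for every bounded source, in agreement with [MR26].

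### 5.1. Example: a corrugated crease

We now make a crease oscillate $N$ times along an edge, at the price of a density ratio of order $N^4$.

**Theorem 5.2.** *Let $n\ge3$. There are a box $U$, a prism $V$ over a polygon, and constants $c,C>0$ with the following property. Let $g$ be the uniform density on $V$. For each integer $N\ge1$ there is a probability density $f$ on $U$ such that*
$$cN^{-4}\le f\le C\qquad\text{and}\qquad\mathcal H^{n-1}(\Sigma_u\cap U)\ge cN .$$
*Hence $\kappa^{1/4}$ cannot be replaced in Corollary 5.1 by any function which is $o(\kappa^{1/4})$.*

*Proof.* We construct the partial Legendre transform of $u$ in the first two variables. All constants are independent of $N$. Put $\delta=N^{-2}$.

*Step 1: a planar model.* For $p\in\mathbf R^2$, let
$$Q(p)=\tfrac12p_2^2+\tfrac12(p_1-p_2)_+^2+\tfrac12(-p_1-p_2)_+^2,\qquad\rho=\sqrt{2Q},\qquad W=\{p_2\ge|p_1|\}.$$
Both $Q$ and $\rho$ are convex. On the wedge $W$ we have $\rho=p_2$. Outside $W$ we have $cI\le D^2Q\le CI$ a.e.

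Let $\Phi(0)=0$. Let $\Phi'$ be continuous, equal to $s/\delta$ on $[0,10\delta]$, equal to $s$ on $[20,\infty)$, and affine in between. Then $\Phi''(s)$ and $\Phi'(s)/s$ lie in $[\frac12,\delta^{-1}]$. Comparing
$$D^2(\Phi\circ\rho)=\Phi''\,\nabla\rho\otimes\nabla\rho+\Phi'\,D^2\rho\quad\text{with}\quad D^2Q=\nabla\rho\otimes\nabla\rho+\rho\,D^2\rho,$$
we get
$$\tfrac12D^2Q\le D^2(\Phi\circ\rho)\le\delta^{-1}D^2Q. \tag{8}$$
On $\{\rho\le10\delta\}$ we have $\Phi(\rho(p))=\delta Q(p/\delta)$.

*Step 2: a perturbation which stays degenerate in the wedge.* Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $\zeta\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$. For $r\in\mathbf R^2$ with $|r_1|\le4$, and for $|t|\le\varepsilon$, put
$$F_t(r)=\max_{s\in\mathbf R}\big(t\chi(s)r_1+sr_2-\tfrac12s^2\big),\qquad G_t(r)=\zeta(r_1)\big(F_t(r)-\tfrac12r_2^2\big).$$
For small $\varepsilon$ the maximand is uniformly concave in $s$. Thus $F$ is smooth in $(t,r)$ and convex in $r$. Its gradient in $r$ lies on the curve $s\mapsto(t\chi(s),s)$, so $\det D^2F_t=0$.

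The maximum is attained at $s=r_2$ when $|r_2|\ge2$ or $|r_2|\le1$. Hence $F_t=\frac12r_2^2$ for $|r_2|\ge2$, while
$$F_t(r)=\tfrac12r_2^2+tr_1\qquad\text{for }|r_2|\le1. \tag{9}$$
Extended by zero, $G_t$ is smooth and supported in $[-4,4]\times[-2,2]\subset\{\rho<10\}$. Also $G_0=0$, so $\|G_t\|_{C^2}\le C|t|$.

For $w\in\mathbf R^{n-2}$, set $t(w)=\varepsilon\cos(\pi Nw_1)$ and
$$H(p,w)=\Phi(\rho(p))+\delta\,G_{t(w)}(p/\delta)-\tfrac12|w|^2 .$$
This function is $C^{1,1}$. If $\varepsilon$ is small enough, independently of $N$, it has the following properties.

(a) *In $W$, $D_p^2H$ is nonnegative and singular a.e.* Indeed, there $H+\frac12|w|^2$ equals $\delta F_t(p/\delta)$ when $p_2<2\delta$, and $\Phi(p_2)$ when $p_2\ge2\delta$.

(b) *Outside $W$, $cI\le D^2_pH\le C\delta^{-1}I$ a.e.* On $\{\rho<10\delta\}$ we have $D_p^2H=\delta^{-1}(D^2Q+O(\varepsilon))$. Elsewhere (8) applies.

(c) *We have $-\frac32\le\partial^2_{w_1}H\le-\frac12$, and $\partial_{w_1}H=-w_1$ when $w_1\in\{0,1\}$.* The perturbation contributes $O(\delta\varepsilon N^2)=O(\varepsilon)$ to the second derivative, and $\partial_{w_1}t$ vanishes at $w_1=0,1$.

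(d) *On $\{\rho\ge20\}$, $\nabla_pH=\nabla Q$. On $\{\rho\le20\}$, both gradients have norm less than a constant $M$.*

In particular $H$ is convex in $p$ and concave in $w$.

*Step 3: the transport problem.* Put $B=(0,1)^{n-2}$ and
$$U=(-M,M)^2\times B,\qquad V_1=\{p:\nabla Q(p)\in(-M,M)^2\},\qquad V=(V_1\setminus W)\times B .$$
The map $\nabla Q$ is continuous, piecewise linear, positively homogeneous, and nonzero away from the origin. So $V_1$ is a bounded star-shaped polygon, and $V_1\setminus W$ is a polygon with a re-entrant corner at $0$. Neither $U$ nor $V$ depends on $N$. Define
$$u(z,w)=\max_{p\in\mathbf R^2}\big(z\cdot p-H(p,w)\big),\qquad X(p,w)=(\nabla_pH,w),\qquad Y(p,w)=(p,-\nabla_wH).$$
The function $u$ is convex, as a maximum of convex functions. At $X(p,w)$ the maximum is attained at $p$, and therefore
$$Y(p,w)\in\partial u(X(p,w)). \tag{10}$$

By (c), $Y$ is a bi-Lipschitz map of $V$ onto itself, with Jacobian in $[\frac12,\frac32]$. Since $H$ is superlinear in $p$, the map $\nabla_pH(\cdot,w)$ is onto $\mathbf R^2$. Together with (d), this gives $X(V_1\times B)=U$. By (a), $X$ sends $(V_1\cap W)\times B$ to a null set. By (b) and convexity in $p$, $X$ is injective on $V$, with $c\le\det DX\le CN^4$.

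We may thus define $f$ a.e. in $U$ by
$$f\circ X=\frac{\det DY}{|V|\,\det DX}\quad\text{on }V,$$
and then $cN^{-4}\le f\le C$. The maps $X$ and $Y$ push the probability density $|V|^{-1}\det DY$ on $V$ to $f$ and $g$ respectively. By (10), $\nabla u$ pushes $f$ to $g$.

*Step 4: the area.* Let $0<s<1$ and $w\in B$. By (9), $X(p,w)=(t(w),s,w)$ for every $p=\delta(r_1,s)$ with $|r_1|\le s$. By (10), $u$ is not differentiable at this point. So $\Sigma_u\cap U$ contains the hypersurface
$$\{(\varepsilon\cos(\pi Nw_1),\,s,\,w):\ 0<s<1,\ w\in B\}.$$
Its area is at least $\int_0^1\varepsilon\pi N|\sin(\pi Nw_1)|\,dw_1=2\varepsilon N$. ∎

Our upper bound uses the flatness of the re-entrant edges, through the pencil of directions $d_\theta$, and the finite complexity of the source. It does not cover targets with curved concave boundaries. For a general bounded source, it controls the singular set only in subsets of finite complexity.

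## References

[AAC92] G. Alberti, L. Ambrosio and P. Cannarsa, *On the singularities of convex functions*, Manuscripta Math. **76** (1992), 421–435.

[BG89] L. Boccardo and T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. **87** (1989), 149–169.

[BI75] E. M. Bronshteyn and L. D. Ivanov, *The approximation of convex sets by polyhedra*, Siberian Math. J. **16** (1975), 852–853.

[Bre91] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. **44** (1991), 375–417.

[Caf92] L. A. Caffarelli, *The regularity of mappings with a convex potential*, J. Amer. Math. Soc. **5** (1992), 99–104.

[CL22] S. Chen and J. Liu, *Regularity of singular set in optimal transportation*, arXiv:2210.13841.

[CLL23] S. Chen, Y. Li and J. Liu, *Optimal (partial) transport to non-convex polygonal domains*, arXiv:2311.15655.

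[CLLLW26] S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, *Hausdorff dimension of the singular set in optimal transport*, arXiv:2610.28228.

[DF15] G. De Philippis and A. Figalli, *Partial regularity for optimal transport maps*, Publ. Math. IHÉS **121** (2015), 81–112.

[DM96] L. van den Dries and C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. **84** (1996), 497–540.

[Fig10] A. Figalli, *Regularity properties of optimal maps between nonconvex domains in the plane*, Comm. Partial Differential Equations **35** (2010), 465–479.

[FK10] A. Figalli and Y.-H. Kim, *Partial regularity of Brenier solutions of the Monge–Ampère equation*, Discrete Contin. Dyn. Syst. **28** (2010), 559–565.

[KM19] J. Kitagawa and R. J. McCann, *Free discontinuities in optimal transport*, Arch. Ration. Mech. Anal. **232** (2019), 1505–1541.

[Moo15] C. Mooney, *Partial regularity for singular solutions to the Monge–Ampère equation*, Comm. Pure Appl. Math. **68** (2015), 1066–1084.

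[MR26] R. J. McCann and A. Rakshit, *Discontinuities in optimal transport between nonconvex domains*, arXiv:2611.03950.
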